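\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Affine functions on $CAT(\kappa)$ spaces]
{Affine functions on $CAT(\kappa)$ spaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Lytchak and Schroeder
\cite{LS} on affine functions on spaces with an upper curvature bound.
As in their work, Lipschitz continuity is part of the definition.

\begin{defn}
A map between geodesic spaces is affine if it is Lipschitz and takes
constant speed geodesics to constant speed geodesics. An affine
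function is an affine map with values in $\R$.
\end{defn}

The second coordinate of a product $Y\times\R$ is an affine function.
For geodesically complete spaces with an upper curvature bound,
Alexander and Bishop \cite{AB} showed conversely that a non-constant
affine function forces such a splitting. A convex subset of a product
need not split, but it inherits the affine functions. The theorem of
\cite{LS} says that on $CAT(\kappa)$ spaces all affine functions arise
in this way.

\begin{thm}[Lytchak--Schroeder]\label{main}
For every $CAT(\kappa)$ space $X$ there are a geodesic space $Y$, a
Hilbert space $H$ and an isometric embedding $i:X\to Y\times H$, all
canonically defined, with the following properties.
\begin{enumerate}
\item Each affine function on $X$ has the form $\hat f\circ p_H\circ i$,
with $\hat f$ an affine function on $H$ and $p_H$ the projection to $H$.
\item Each isometry $g$ of $X$ induces isometries $g_Y$ of $Y$ and $g_H$
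of $H$ such that $i\circ g=(g_Y\times g_H)\circ i$.
\item If $X$ is $CAT(0)$, then so is the completion of $Y$.
\end{enumerate}
\end{thm}

\begin{rem}
The case of affine Busemann functions on Hadamard spaces goes back to
Adams and Ballmann \cite{AdB}. Lange and Stadler \cite{LaS} adapted the
method of \cite{LS} to finite-dimensional spaces with a lower curvature
bound.
\end{rem}

We keep the construction of \cite{LS}. Thus $\A$ is the space of affine
functions modulo constants, with the Lipschitz norm, $H$ is its dual,
and $F:X\to H$ is the evaluation map. Two things need proof: that $\A$
is a Hilbert space, and that
$$\tilde d(x,y)=\sqrt{d(x,y)^2-\|F(x)-F(y)\|^2}$$
satisfies the triangle inequality. In \cite{LS} both are derived from
splittings of tangent cones. Baire's theorem provides points where the
given functions have maximal slope, and the line splitting theorem and
the Euclidean de Rham factor describe the cones at these points. This
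leads to the notions of a normalized map and of its regular points. A
failure of the triangle inequality is then moved to a regular point,
where it contradicts the splitting. The proof in \cite{LaS} also rests
on splittings of tangent cones.

Our proof uses none of these tools. Both facts come from the convexity
inequality for the squared distance in a small triangle. Together with
the Cauchy--Schwarz inequality it gives the parallelogram law in $\A$,
once we know that an affine function has the same Lipschitz constant on
all balls (Section 4). The same convexity inequality is inherited by
$\tilde d^{\,2}$, and since $\tilde d^{\,2}\ge0$, it \emph{implies} the
triangle inequality for $\tilde d$ (Section 5). For $\kappa\le0$ this
takes a few lines. For $\kappa>0$ there is an error of fourth order,
which disappears on differentiating along a geodesic.

\begin{rem}
Besides the construction, several ideas come from earlier work.
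Comparing the slopes of an affine function at different points by
triangle comparison is the idea of \cite[Proposition 4.2]{LS}, and the
fact that a quadratic loss in such a comparison is harmless is used in
\cite[Section 3.3]{LaS}. The midpoint inequality for $\tilde d^{\,2}$
appears at the end of \cite{LS}, where it yields (3) after $\tilde d$ is
known to be a pseudometric. Our passage from small to large triangles is
modelled on the usual proof of the first variation inequality. According
to \cite[Section 5]{LaS}, first variation is also used in the journal
version of \cite{LS}. Our references are to the arXiv version, which
leaves the passage to large triangles to the reader.
\end{rem}

\begin{rem}
The proof does not use the completeness of $X$. It also shows that
$\tilde d$ is a pseudometric for every $1$-Lipschitz affine map $F$ into
a Hilbert space, without the normalization required in
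\cite[Theorem 5.1]{LS}.
\end{rem}

\section{Preliminaries}

Geodesics are minimizing, have constant (possibly zero) speed, and are
parametrized by $[0,1]$. A space is \emph{geodesic} if any two points
are joined by a geodesic. Products carry the $\ell^2$-metric. A
Lipschitz map $F$ into a Hilbert space is affine exactly if
\begin{equation}\label{aff}
F(\gamma(t))=(1-t)F(\gamma(0))+tF(\gamma(1))
\end{equation}
for all geodesics $\gamma$. For vectors $a,b,c$ in a Hilbert space and
$m=(1-t)b+tc$ we have
\begin{equation}\label{stewart}
\|a-m\|^2=(1-t)\|a-b\|^2+t\|a-c\|^2-t(1-t)\|b-c\|^2 .
\end{equation}

Our reference for $CAT(\kappa)$ spaces is \cite{BH}; as in \cite{LS},
they are assumed to be geodesic. A $CAT(\kappa)$ space is $CAT(\kappa')$
for all $\kappa'\ge\kappa$ \cite[II.1.12]{BH}, so it becomes $CAT(1)$
after rescaling. The statements below are invariant under rescaling, and
we therefore take $\kappa=1$ in their proofs. The curvature bound enters
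through two standard estimates.

\begin{lem}\label{comparison}
Let $x,y,z$ be points of a $CAT(1)$ space with $d(x,y)\le r$ and
$d(x,z)\le r$, where $r\le1$. Let $y_t$, $z_t$ and $m$ be the points at
time $t$ on the geodesics from $x$ to $y$, from $x$ to $z$ and from $y$
to $z$. Then
\begin{gather}
d(y_t,z_t)\le(1+r^2)\,t\,d(y,z),\label{contract}\\
d(x,m)^2\le(1-t)d(x,y)^2+t\,d(x,z)^2
-t(1-t)\bigl(d(y,z)^2-4r^4\bigr).\label{convex}
\end{gather}
In a $CAT(0)$ space, \eqref{convex} holds for all triangles and without
the term $4r^4$.
\end{lem}

\begin{proof}
The perimeter is at most $4<2\pi$, so by comparison we may assume that
the space is the unit sphere. The closed $r$-ball around $x$ is convex.
Let $(\rho,\theta)$ be polar coordinates on it. The map
$(\rho,\theta)\mapsto(t\rho,\theta)$ stretches the two orthogonal
coordinate directions by $t$ and by
$\sin(t\rho)/\sin\rho\le t\rho/\sin\rho\le t(1+r^2)$. This gives
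\eqref{contract}. The Hessian of $\rho^2/2$ has the eigenvalues $1$ and
$\rho\cot\rho\ge1-r^2$. Hence the second derivative of $\rho^2$ along
the geodesic from $y$ to $z$ is at least
$2(1-r^2)d(y,z)^2\ge2(d(y,z)^2-4r^4)$, which gives \eqref{convex}. The
last claim follows from \eqref{stewart} by comparison with the plane.
\end{proof}

\section{Affine functions on general spaces}

We recall the construction of \cite[Section 3]{LS}. Let $X$ be a
geodesic space with a base point $o$. The optimal Lipschitz constant
$\|f\|$ is a norm on the space $\A$ of classes $[f]$ of affine functions
modulo constants. This norm is complete, since a Cauchy sequence of
affine functions vanishing at $o$ converges pointwise, and then in norm,
to an affine function. The \emph{evaluation map} is
$$E_o:X\to\A^*,\qquad E_o(x)([f])=f(x)-f(o).$$
It is $1$-Lipschitz by the definition of the dual norm, and it satisfies
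\eqref{aff} because every $f$ does. A different base point changes $E_o$
by a translation of $\A^*$.

\section{Affine functions on $CAT(\kappa)$ spaces}

\begin{lem}\label{local}
Let $f$ be an affine function on a $CAT(\kappa)$ space $X$. Then the
optimal Lipschitz constant of $f$ on any non-empty open set is $\|f\|$.
\end{lem}

\begin{proof}
Let $L(x,r)$ be the optimal Lipschitz constant of $f$ on the open ball
$B_r(x)$, and let $L(x)=\lim_{r\to0}L(x,r)$. For $r\le1$ and
$y,z\in B_r(x)$, the estimate \eqref{contract} gives
$$t\,|f(y)-f(z)|=|f(y_t)-f(z_t)|\le L(x,tr)\,(1+r^2)\,t\,d(y,z).$$
Dividing by $t$ and letting $t\to0$, we get $L(x,r)\le(1+r^2)L(x)$.
Therefore
$$L(y)\le\bigl(1+d(x,y)^2\bigr)L(x)\qquad\text{whenever }d(x,y)<1 .$$
If $x$ and $y$ have an arbitrary distance $\ell$, cut a geodesic between
them into $n>\ell$ equal pieces. Then $L(y)\le(1+\ell^2/n^2)^nL(x)$, and
$n\to\infty$ yields $L(y)\le L(x)$.

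For any $y\ne z$, the quotient $|f(y)-f(z)|/d(y,z)$ does not change when
$z$ moves towards $y$ along a geodesic. So it is at most $L(y)\le L(x)$.
Thus $\|f\|\le L(x)$ for every $x$.
\end{proof}

\begin{prop}\label{hilbert}
If $X$ is $CAT(\kappa)$, then $\A$ and $\A^*$ are Hilbert spaces.
\end{prop}

\begin{proof}
We claim that all affine functions $f,g$ satisfy
\begin{equation}\label{par}
M:=\|f+g\|^2+\|f-g\|^2\ \ge\ 2\|f\|^2+2\|g\|^2 .
\end{equation}
Applied to $f+g$ and $f-g$, this gives the reverse inequality as well.
So the parallelogram law holds, and the proposition follows.

To prove \eqref{par} we may assume that $f$ and $g$ are non-constant and
$\|f\|^2+\|g\|^2=1$. Fix $0<\lambda<1$. For a suitable point $y$, the
open set
$$U=\{x\in X: f(y)-f(x)>\lambda\|f\|\,d(x,y)\}$$
is non-empty. By Lemma \ref{local} there are $x,z\in U$ with
$g(z)-g(x)>\lambda\|g\|\,d(x,z)$. Add constants so that $f(x)=g(x)=0$.
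Both inequalities persist when $y$ and $z$ move towards $x$ along
geodesics. Hence for every small $r>0$ we can arrange that
$$d(x,y)=r\|f\|,\qquad d(x,z)=r\|g\|,\qquad f(y)+g(z)>\lambda r .$$
Let $m$ be the midpoint of $y$ and $z$. Using that $f+g$ is affine, then
the Cauchy--Schwarz inequality, and then \eqref{convex} with
$t=\frac12$, we find
\begin{align*}
2\lambda r<2f(y)+2g(z)&=2(f+g)(m)+(f-g)(y)-(f-g)(z)\\
&\le\|f+g\|\cdot2d(x,m)+\|f-g\|\cdot d(y,z)\\
&\le\sqrt M\,\sqrt{4d(x,m)^2+d(y,z)^2}\\
&\le\sqrt M\,\sqrt{2r^2+4r^4}.
\end{align*}
Divide by $r$, let $r\to0$ and then $\lambda\to1$. The result is
$M\ge2$, which is \eqref{par}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The factor $Y$ is provided by the following statement.

\begin{thm}\label{pseudo}
Let $F$ be a $1$-Lipschitz affine map from a $CAT(\kappa)$ space $X$ to
a Hilbert space, and put $Q(x,y)=d(x,y)^2-\|F(x)-F(y)\|^2$. Then
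$\tilde d=\sqrt Q$ is a pseudometric on $X$.
\end{thm}

\begin{proof}
The function $Q$ is continuous, symmetric and non-negative, and it
vanishes on the diagonal. By \eqref{aff}, every geodesic $\gamma$
satisfies
\begin{equation}\label{speed}
\tilde d(\gamma(s),\gamma(t))=|s-t|\,\tilde d(\gamma(0),\gamma(1)).
\end{equation}
We have to prove the triangle inequality.

\smallskip
\emph{Small triangles.} Let $x,y,z,m$ and $r$ be as in Lemma
\ref{comparison}. Subtract from \eqref{convex} the identity
\eqref{stewart} for the images of these points under $F$. This gives
\begin{equation}\label{Qconvex}
Q(x,m)\le(1-t)Q(x,y)+tQ(x,z)-t(1-t)\bigl(Q(y,z)-4r^4\bigr).
\end{equation}
The left side is non-negative, so for all $0<t<1$
$$Q(y,z)\le\frac{Q(x,y)}{t}+\frac{Q(x,z)}{1-t}+4r^4 .$$
For $a,b\ge0$ one has
\begin{equation}\label{inf}
(a+b)^2=\inf_{0<t<1}\Bigl(\frac{a^2}{t}+\frac{b^2}{1-t}\Bigr),
\end{equation}
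and we conclude that
\begin{equation}\label{almost}
Q(y,z)\le\bigl(\tilde d(x,y)+\tilde d(x,z)\bigr)^2+4r^4 .
\end{equation}
If $X$ is $CAT(0)$, then \eqref{Qconvex} and \eqref{almost} hold for all
triangles and without the term $4r^4$, and the proof is finished.

\smallskip
\emph{Arbitrary triangles.} Let $x,y,z$ be any points and let $\gamma$
be a geodesic from $y$ to $z$. Put $u(t)=Q(x,\gamma(t))$ and
$b=\tilde d(y,z)$. Fix $t\in[0,1)$, write $p=\gamma(t)$ and
$a=\tilde d(x,p)$, and choose a geodesic $\eta$ from $p$ to $x$. For
small $s>0$ consider the points
$$w=\eta(s),\qquad q=\gamma(t+s^2).$$
Both lie at distance $O(s)$ from $p$. So \eqref{almost} and
\eqref{speed} give
$$Q(w,q)\le(sa+s^2b)^2+O(s^4).$$
The triangle inequality $d(x,q)\le d(w,q)+(1-s)d(x,p)$ and \eqref{inf}
give
$$d(x,q)^2\le\tfrac1s\,d(w,q)^2+(1-s)\,d(x,p)^2 .$$
Since $F(w)=(1-s)F(p)+sF(x)$, the identity \eqref{stewart} reads
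\begin{align*}
\|F(x)-F(q)\|^2={}&\tfrac1s\|F(w)-F(q)\|^2+(1-s)\|F(x)-F(p)\|^2\\
&-\tfrac{1-s}{s}\|F(p)-F(q)\|^2 .
\end{align*}
The last term is $O(s^3)$, because $d(p,q)=s^2d(y,z)$. Subtracting the
identity from the inequality before it, we obtain
$$u(t+s^2)\le\tfrac1s\,Q(w,q)+(1-s)a^2\le a^2+2ab\,s^2+O(s^3).$$
As $a^2=u(t)$, the upper right derivative of $u$ is at most $2b\sqrt u$
at every point of $[0,1)$. For $\varepsilon>0$, the continuous function
$\sqrt{u+\varepsilon}$ therefore has upper right derivative at most $b$,
so it increases by at most $b$ on $[0,1]$. Letting $\varepsilon\to0$ we
get $\tilde d(x,z)\le\tilde d(x,y)+\tilde d(y,z)$.
\end{proof}

The rest is formal and follows \cite{LS}.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{hilbert}, $H=\A^*$ is a Hilbert space. By Section 3,
Theorem \ref{pseudo} applies to $F=E_o$. Let $Y$ be the metric space
obtained from $(X,\tilde d)$ by identifying points at distance zero, and
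put $i(x)=([x],F(x))$. The definition of $\tilde d$ says that $i$ is an
isometric embedding. By \eqref{speed}, geodesics of $X$ project to
geodesics of $Y$, so $Y$ is geodesic. The spaces $H$ and $Y$ involve no
choices, and the base point affects $i$ only by a translation of $H$.

(1) For an affine function $f$ put $\hat f(\xi)=\xi([f])+f(o)$. This is
a bounded linear functional on $H$ plus a constant, and
$\hat f\circ F=f$.

(2) An isometry $g$ of $X$ defines a bijective linear isometry
$g^*[f]=[f\circ g]$ of $\A$. Hence $g_H(\xi)=\xi\circ g^*+F(go)$ is an
isometry of $H$. It satisfies $g_H\circ F=F\circ g$, since
$$g_H(F(x))([f])=f(gx)-f(go)+f(go)-f(o)=F(gx)([f]).$$
Consequently $g$ preserves $\tilde d$ and descends to an isometry
$g_Y[x]=[gx]$ of $Y$, and $i\circ g=(g_Y\times g_H)\circ i$.

(3) Let $X$ be $CAT(0)$ and let $m$ be the midpoint of $y,z\in X$. Then
$[m]$ is a midpoint of $[y]$ and $[z]$. Inequality \eqref{Qconvex}, with
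$t=\frac12$ and without the error term, says that for all $x$
$$\tilde d(x,m)^2\le\tfrac12\tilde d(x,y)^2+\tfrac12\tilde d(x,z)^2
-\tfrac14\tilde d(y,z)^2 .$$
If $[x]$ is any midpoint of $[y]$ and $[z]$, the right side vanishes, so
$[x]=[m]$. Thus this inequality, the Bruhat--Tits inequality, holds for
all midpoints in $Y$. A geodesic space with this property satisfies the
$CAT(0)$ comparison \cite[p.~163]{BH}, and the completion of such a
space is $CAT(0)$ \cite[II.3.11]{BH}.
\end{proof}

\begin{thebibliography}{AdB}

\bibitem[AdB]{AdB} S. Adams and W. Ballmann,
\emph{Amenable isometry groups of Hadamard spaces},
Math. Ann. \textbf{312} (1998), 183--195.

\bibitem[AB]{AB} S. Alexander and R. Bishop,
\emph{A cone splitting theorem for Alexandrov spaces},
Pacific J. Math. \textbf{218} (2005), 1--15.

\bibitem[BH]{BH} M. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature},
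Grundlehren Math. Wiss. \textbf{319}, Springer, Berlin, 1999.

\bibitem[LaS]{LaS} C. Lange and S. Stadler,
\emph{Affine functions on Alexandrov spaces},
Math. Z. \textbf{289} (2018), 455--469; arXiv:1611.08682.

\bibitem[LS]{LS} A. Lytchak and V. Schroeder,
\emph{Affine functions on $CAT(\kappa)$-spaces},
Math. Z. \textbf{255} (2007), 231--244; arXiv:math/0410421.

\end{thebibliography}

\end{document}
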